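\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\m}{\mathfrak m}
\newcommand{\dist}{\mathsf d}
\newcommand{\en}{\mathsf e}
\newcommand{\Ph}{\mathsf P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\KS}{\mathrm{KS}}
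\newcommand{\Test}{\mathrm{Test}}
\newcommand{\heat}{(\boldsymbol\Delta-\partial_t)}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A matrix Bochner inequality for harmonic map heat flows]{A matrix Bochner inequality for harmonic map heat flows from $\RCD$ spaces into $\CAT(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the pull-back tensor of a harmonic map heat flow from an $\RCD(K,N)$ space into a complete $\CAT(0)$ space is Sobolev at positive times, and that the Eells--Sampson formula holds for it as an inequality between symmetric tensors. The inequality contains the measure-valued Ricci tensor of the source, the tangential Hessian, and the sharp target curvature term. From it we determine exactly which smooth symmetric functions of the singular values of the differential satisfy a parabolic Bochner inequality along all such flows: they are those that do so for the linear heat equation on weighted Euclidean balls. We also obtain a Bochner inequality for every unitarily invariant norm. The case of the operator norm is a theorem of Han, Zhang and Zhu, whose hypotheses of bounded image and finite initial energy we remove.
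\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

For a smooth harmonic map heat flow $u$ between Riemannian manifolds, the computation of Eells--Sampson \cite{ES} gives an evolution equation for the whole pull-back tensor $\pi(v,v)=|\dd u(v)|^2$:
\begin{equation}\label{eq:smooth}
 \tfrac12\bigl((\Delta-\partial_t)\pi\bigr)(v,v)
 =|\nabla\dd u(v,\cdot)|^2+\pi(\Ric v,v)
 -\sum_i\mathrm{Rm}(\dd u\,v,\dd u\,\epsilon_i,\dd u\,\epsilon_i,\dd u\,v).
\end{equation}
Here $(\epsilon_i)$ is an orthonormal frame and $\mathrm{Rm}$ is the curvature of the target. The trace of \eqref{eq:smooth} is the Bochner formula for the energy density. Its restriction to a top eigenvector of $\pi$ controls the Lipschitz constant.

Korevaar--Schoen \cite{KS} showed that $\pi$ still exists for Sobolev maps into $\CAT(0)$ spaces, and Gigli--Tyulenev \cite{GT} extended their theory to $\RCD(K,N)$ sources. In singular settings, scalar consequences of \eqref{eq:smooth} have been recovered one at a time. For harmonic maps on smooth sources, Freidin \cite{Fr} treated the energy density and Zhang--Zhong--Zhu \cite{ZZZ} the pointwise Lipschitz constant. Building on \cite{ZZ18,ZZZ}, Gigli \cite{G23} and Mondino--Semola \cite{MS} obtained Lipschitz continuity and the inequality for the Lipschitz constant on $\RCD(K,N)$ sources. Gennaioli \cite{Ge} treated small balls in $\CAT(\kappa)$ targets.

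The heat flow into $\CAT(0)$ spaces was constructed by Mayer \cite{Ma}. On smooth sources its regularity is studied in \cite{LSSW,ZZ26,LW}; in particular, Lin--Wang \cite{LW} show that the energy density is a subsolution on $\R^n$. The work closest to ours is that of Han--Zhang--Zhu \cite[Theorem~1.1]{HZZ}. For an $\RCD(K,N)$ source and initial data of finite energy and bounded image, they prove that the flow is locally Lipschitz in space and time and that
\begin{equation}\label{eq:HZZ}
 \heat(\lip_xu)^2\ge2|\nabla\lip_xu|^2+2K(\lip_xu)^2 .
\end{equation}
Boundary regularity is studied in \cite{LZZ}.

Inequality \eqref{eq:HZZ} concerns only the largest eigenvalue of $\pi$, and it sees the source only through the number $K$. We prove an inequality for the tensor $\pi$ itself, with the full Ricci measure. We then characterize the functions of its eigenvalues that satisfy a Bochner inequality.

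\subsection{Main result}

Let $(X,\dist,\m)$ be an $\RCD(K,N)$ space of essential dimension $n\ge1$, where $K\in\R$ and $1<N<\infty$, and let $\Omega\subset X$ be bounded and open. Let $(Y,\dist_Y)$ be a complete $\CAT(-k)$ space with $k\ge0$. The choice $k=0$ covers all complete $\CAT(0)$ spaces.

We fix a Borel orthonormal frame $\epsilon_1,\dots,\epsilon_n$ on $X$, so that vector fields are $\R^n$-valued and $2$-tensors are matrix-valued. A colon denotes the Euclidean product of tensors. For a Sobolev map with pull-back tensor $\pi$ (see Section~\ref{ss:maps}), put
\[
 M:=\pi^{1/2},\qquad \en:=\tr\pi,\qquad \cG:=\tfrac12\int_\Omega\en\,\dd\m .
\]
The eigenvalues $\sigma=(\sigma_1\ge\dots\ge\sigma_n)$ of $M$ are the singular values of the differential. Given $\psi\in\KS^{1,2}(\Omega,Y)$, the \emph{heat flow} $u^t=u(\cdot,t)$ is the gradient flow in $L^2(\Omega,Y)$ of $\cG$ restricted to
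\[
 \KS^{1,2}_\psi:=\{v\in\KS^{1,2}(\Omega,Y):\dist_Y(v,\psi)\in W^{1,2}_0(\Omega)\}.
\]
This is the flow considered in \cite{HZZ}.

A scalar inequality $\heat f\ge F$ means that
\[
 \iint(f\partial_t\phi-\langle\nabla f,\nabla\phi\rangle)\,\dd\m\,\dd t\ge\iint F\phi\,\dd\m\,\dd t
 \qquad\text{for }0\le\phi\in\Lip_c(\Omega\times(0,\infty)).
\]
The algebra $\Test$ and the weak form $\Ric(U,g)$ of $\int\Ric(U,\nabla g)$ are recalled in Section~\ref{ss:test}. We write $K_-=\max\{-K,0\}$ and $Q_R=B_R(x_0)\times(t_0-R^2,t_0)$. A function $\Phi:\R^n\to\R$ is called \emph{symmetric} if it is invariant under permutations and sign changes of the variables. In that case $\widehat\Phi(B)$ denotes the value of $\Phi$ at the singular values of an $n\times n$ matrix $B$. For a symmetric bilinear map $A:\R^n\times\R^n\to\R^n$, let $A_i$ be the matrix $A(\epsilon_i,\cdot)$.

\begin{theorem}[Lipschitz regularity and matrix Bochner inequality]\label{thm:main}
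Let $u$ be the heat flow starting from an arbitrary $u_0\in L^2(\Omega,Y)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item A representative of $u$ is locally Lipschitz on $\Omega\times(0,\infty)$, jointly in space and time. If $B_{4R}(x_0)\Subset\Omega$ and $t_0>16R^2$, then
\begin{equation}\label{eq:lip}
 \sup_{Q_R}\lip_xu\le\frac{C(N,K_-R^2)}{R}\,
 \inf_{P\in Y}\Bigl(\fint_{Q_{4R}}\dist_Y^2(u,P)\,\dd\m\,\dd t\Bigr)^{1/2}.
\end{equation}

\item The tensor $\pi$ has a spatial covariant derivative in $L^2_\loc(\Omega\times(0,\infty))$. There is a unique field $A\in L^2_\loc$ of symmetric bilinear maps with values in the range of $M$ such that $\nabla_i\pi=MA_i+A_i^\top M$ for all $i$. It satisfies
\begin{equation}\label{eq:matrix}
 \heat\pi\ \ge\ \Ric\circ\,\pi+\pi\circ\Ric+2\cQ,
 \qquad \cQ:=\sum_iA_i^\top A_i+k(\en\pi-\pi^2),
\end{equation}
in the following sense. Let $S=\sum_{a,b}f_{ab}\nabla g_a\otimes\nabla g_b$ be a finite sum, where $g_a\in\Test$ and $(f_{ab})$ is a nonnegative symmetric matrix with entries in $\Lip_c(\Omega\times(0,\infty))$. Then
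\begin{equation}\label{eq:matrix-weak}
 \iint\bigl(\pi:\partial_tS-\nabla\pi:\nabla S-2\cQ:S\bigr)\dd\m\,\dd t
 \ge2\sum_{a,b}\int\Ric(f_{ab}\,\pi\nabla g_a,g_b)\,\dd t .
\end{equation}

\item Let $\Phi$ be smooth and symmetric, and suppose that
\begin{equation}\label{eq:condition}
 z_i\,\partial_i\Phi(z)\ge0\quad(1\le i\le n),
 \qquad\sum_jD^2\widehat\Phi(B)(A'_j,A'_j)\ge0
\end{equation}
for all $z\in\R^n$, all matrices $B$ and all symmetric bilinear maps $A'$. Then $\Phi(\sigma)\in L^\infty_\loc$, $\nabla[\Phi(\sigma)]\in L^2_\loc$, and
\begin{equation}\label{eq:spectral}
 \heat\Phi(\sigma)\ge\sum_i\sigma_i\,\partial_i\Phi(\sigma)\bigl(K+k(\en-\sigma_i^2)\bigr).
\end{equation}
The same holds for every convex symmetric $\Phi$, smooth or not, with a suitable measurable subgradient in place of $(\partial_i\Phi(\sigma))_i$.

Conversely, let $\Phi$ be smooth and symmetric. If \eqref{eq:spectral} holds with $K=k=0$ for all $\R^n$-valued flows on all smoothly weighted balls of $\R^n$ that are $\RCD(0,n+1)$, then $\Phi$ satisfies \eqref{eq:condition}.
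\end{enumerate}
\end{theorem}

For a smooth map, $A$ is the component of $\nabla\dd u$ tangent to the image of $\dd u$, read through the polar decomposition of $\dd u$. The normal component is not retained in \eqref{eq:matrix}. By \eqref{eq:smooth}, inequality \eqref{eq:matrix} is an equality for smooth flows into the space form of curvature $-k$ wherever $\dd u$ is onto.

\begin{corollary}[Unitarily invariant norms]\label{cor:norms}
Let $\Phi$ be a symmetric norm on $\R^n$ and put $\|\dd u\|:=\Phi(\sigma)$. Then
\[
 \heat\|\dd u\|\ge K\|\dd u\|,\qquad
 \heat\|\dd u\|^2\ge2\bigl|\nabla\|\dd u\|\bigr|^2+2K\|\dd u\|^2 .
\]
\end{corollary}

Since $\lip_xu=\sigma_1$ almost everywhere, the maximum norm gives \eqref{eq:HZZ}. The Euclidean norm gives the parabolic form of the inequality for the energy density asked for in \cite[Section~1]{G23}. The corollary also covers all Schatten norms and all partial sums $\sigma_1+\dots+\sigma_j$. We know of no earlier result for the trace norm $\sigma_1+\dots+\sigma_n$ with a general $\CAT(0)$ target, even on a Euclidean source.

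\subsection{New ingredients for a tensor inequality}

As in \cite{ZZ18,G23,MS,HZZ}, we study the two-point function $\dist_Y(u(x,t),u(y,t))$. As in \cite{St05,MS}, the curvature of the source enters through a coupling of heat flows. A Hamilton--Jacobi envelope detects only the direction of greatest stretching, so we replace it by the following three ingredients.

\smallskip\noindent\emph{A coupling built from the Hodge kernel.}
Braun's heat kernel on $1$-forms \cite{Br} defines a second-order operator on $X\times X$ that is symmetric for the measure $p_s(x,y)\,\m\otimes\m$. The squared two-point function is a subsolution for it, with an explicit remainder.

\smallskip\noindent\emph{Selection of a direction.}
We tilt this measure by $\exp((g(y)-g(x))/\sqrt{2s})$, in the spirit of Davies' perturbation method. As $s\to0$ we obtain an inequality for $\en+\pi(\nabla g,\nabla g)$, and multiplying $g$ by a large constant removes the trace. The Ricci measure may charge null sets, which a blow-up at almost every point does not see. A Duhamel formula computes its contribution exactly.

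\smallskip\noindent\emph{Testing with functions of $\pi$.}
We approximate $\pi$ by test tensors whose covariant energy and Ricci energy stay bounded. This makes nonlinear functions of $\pi$ admissible in \eqref{eq:matrix-weak} and gives the Ricci term a sign.

\subsection{Organization of the paper}

Section~\ref{s:prelim} fixes the calculus. Section~\ref{s:two} contains the coupled two-point inequality and the Lipschitz estimate. Section~\ref{s:hodge} expands the Hodge kernel near the diagonal. Section~\ref{s:sobolev} proves the Sobolev regularity of $\pi$ and constructs $A$. The matrix inequality is proved in Section~\ref{s:matrix}. Section~\ref{s:spectral} treats functions of the singular values and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{s:prelim}

The measure $\m$ has full support. Throughout, $s>0$ is small and $r:=\sqrt{2s}$. Constants $C$ do not depend on $s$, and limits $s\to0$ are taken along $s=2^{-j}$. For a vector-valued Sobolev function $f$, $\dd f$ is the matrix whose rows are the gradients of the components. We set $(U\otimes V)v=\langle V,v\rangle U$. A \emph{good cut-off} is a Lipschitz cut-off function with bounded Laplacian \cite[Lemma~3.1]{MN}.

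\subsection{Test functions and the Ricci measure}\label{ss:test}

The facts in this subsection come from \cite{Sa}, \cite[Chapter~3]{G18} and \cite{DGP}. The set
\[
 \Test:=\{g\in D(\Delta)\cap L^\infty:|\nabla g|\in L^\infty,\ \Delta g\in W^{1,2}\}
\]
is an algebra. It contains $\Ph_s(L^2\cap L^\infty)$, where $\Ph_s$ is the heat semigroup. Its elements satisfy $\|\Hess g\|_2\le C(\|\Delta g\|_2+\|\nabla g\|_2)$.

Let $\cU$ be the set of bounded vector fields in $H^{1,2}_C(TX)$, the closure of the test vector fields for the norm $\|U\|_2+\|\nabla U\|_2$. It contains $\nabla g$ for $g\in\Test$ and is a module over $W^{1,2}\cap L^\infty$. Scalar products of its elements lie in $W^{1,2}\cap L^\infty$, and the Leibniz rules hold. For $U\in\cU$ and $g\in\Test$ put
\[
 \Ric(U,g):=-\int\bigl(\langle U,\nabla\Delta g\rangle+\nabla U:\Hess g\bigr)\dd\m,\qquad
 \Ric_K(U,g):=\Ric(U,g)-K\!\int\langle U,\nabla g\rangle\dd\m .
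\]
An integration by parts gives
\begin{equation}\label{eq:ric-leibniz}
 \Ric(U,gg')=\Ric(gU,g')+\Ric(g'U,g).
\end{equation}
For $f\in\Test$, the number $\Ric_K(f\nabla g,g')$ is the integral of $f$ against a finite measure. This measure is symmetric in $(g,g')$ and nonnegative when $g=g'$. Approximating $f$ by $\Ph_\varepsilon f$, we see that the symmetry persists for $f\in W^{1,2}\cap L^\infty$, and that
\begin{equation}\label{eq:ric-positive}
 \sum_{a,b}\Ric_K(f_{ab}\nabla g_a,g_b)\ge0
\end{equation}
for every nonnegative symmetric matrix $(f_{ab})$ with entries in $W^{1,2}\cap L^\infty$. We also use
\begin{equation}\label{eq:gamma2}
\begin{split}
 \Gamma_2(g)[f]&:=-\int\bigl(\Hess g(\nabla f,\nabla g)+f\langle\nabla g,\nabla\Delta g\rangle\bigr)\dd\m\\
 &\phantom{:}=\Ric_K(f\nabla g,g)+\int f\bigl(|\Hess g|^2+K|\nabla g|^2\bigr)\dd\m .
\end{split}
\end{equation}
The first line defines a continuous functional on $W^{1,2}$. On bounded Lipschitz functions in $W^{1,2}$, it is integration against a finite signed measure, again denoted by $\Gamma_2(g)$.

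\subsection{Heat kernels on functions and vector fields}

The heat kernel $p_s$ satisfies two-sided Gaussian bounds, and its derivatives satisfy Gaussian upper bounds \cite{JLZ,St95}. Hence there is $c\ge1$ such that, with $\hat p_s:=p_{cs}$ and for every $L$,
\begin{equation}\label{eq:gauss}
 p_s+\sqrt s\,|\nabla_xp_s|+s|\partial_sp_s|\le C\hat p_s,\qquad
 \int e^{L\dist(x,y)/r}\hat p_s(x,y)\,\dd\m(y)\le C_L .
\end{equation}
On $B_{Rr}(x)$, both kernels are comparable to $\m(B_r(x))^{-1}$, with constants depending on $R$. On compact sets away from the diagonal they are $O(e^{-1/(Cs)})$, which makes all off-diagonal cut-off terms below negligible. The reverse Poincar\'e inequality $|\nabla\Ph_sf|^2\le Cs^{-1}\Ph_s(f^2)$ of \cite{AGS} gives, by duality,
\begin{equation}\label{eq:fisher}
 \int|\nabla_xp_s(x,y)|^2p_s(x,y)^{-1}\,\dd\m(y)\le C/s\qquad\text{for a.e. }x.
\end{equation}

Let $\vec\Ph_s=e^{s\vec\Delta}$ be the Hodge heat semigroup, acting on vector fields. By \cite[Section~3.6]{G18}, we have $\vec\Ph_s\nabla=\nabla\Ph_s$ on $W^{1,2}$. Moreover, for $a,g\in\Test$ the field $a\nabla g$ lies in $D(\vec\Delta)$, with
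\begin{equation}\label{eq:hodge-leibniz}
 \vec\Delta(a\nabla g)=(\Delta a)\nabla g+2\Hess g\,\nabla a+a\nabla\Delta g .
\end{equation}
Braun \cite{Br} proved that $\vec\Ph_s$ has a symmetric integral kernel that satisfies the Chapman--Kolmogorov formula and has operator norm at most $e^{-Ks}p_s$. We write this kernel as $p_s(x,y)O_s(x,y)$. Thus $O_s(y,x)=O_s(x,y)^\top$, and $\widehat O_s:=e^{Ks}O_s$ is a contraction of $\R^n$. Since $W^{1,2}$ is separable, for a.e.\ $x$ we have
\begin{equation}\label{eq:commute}
 \int f(y)\nabla_xp_s(x,y)\,\dd\m(y)=\int p_s(x,y)O_s(x,y)\nabla f(y)\,\dd\m(y)
 \quad\text{for all }f\in W^{1,2}.
\end{equation}

\subsection{Normal coordinates}

When a point $x$ is fixed, ``$f=o(r)$ in $L^p$'' means that $(\fint_{B_{Rr}(x)}|f|^p\,\dd\m)^{1/p}=o(r)$ for every $R$. Fix countably many $g_a\in\Test$ whose gradients span $\R^n$ almost everywhere. Let $\mathcal P$ be the linear span of the functions $g_a$ and $g_ag_b$.

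\begin{lemma}[Normal coordinates]\label{lem:normal}
For a.e.\ $x$ there is $\xi=\xi_x:X\to\R^n$, with components in $\mathcal P+\R$, such that $\xi(x)=0$ and such that $\dd\xi$ and $\Hess\xi$ have the $L^2$-Lebesgue values $I$ and $0$ at $x$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item The spaces $(X,\dist/r,x)$, with normalized measures, converge to $\R^n$ in such a way that $\zeta:=\xi/r$ converges to the identity map $z$, locally uniformly and in $W^{1,2}_\loc$. The measures $p_s(x,\cdot)\m$ converge to the standard Gaussian measure $\gamma$, with locally uniform convergence of the densities.
\item Given $f\in W^{1,2}_\loc$ and $g\in\Test$, for a.e.\ $x$ the following hold in $L^2$:
\begin{gather*}
 f=f(x)+\langle\nabla f(x),\xi\rangle+o(r),\qquad \dd\xi\,\dd\xi^\top=I+o(r),\\
 \dd\xi\,\nabla g=\nabla g(x)+\Hess g(x)\,\xi+o(r).
\end{gather*}
\end{enumerate}
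\end{lemma}

\begin{proof}
Take a point $x$ whose unique tangent is $\R^n$ \cite{MN,BS} and which is an $L^2$-Lebesgue point of $\nabla g$, $\Hess g$, $\Delta g$ and $\nabla\Delta g$ for all $g\in\mathcal P$. Linear combinations of the functions $g_a-g_a(x)$ realize any gradient at $x$. Their pairwise products have zero gradient at $x$, and the Hessians of these products at $x$ span the symmetric matrices. This gives $\xi$.

On the rescaled spaces the maps $\zeta$ are equi-Lipschitz, their Laplacians tend to $0$, and their Gram matrices tend to $I$ in $L^2_\loc$. By \cite[Section~4]{AH}, every limit is a Lipschitz harmonic map of $\R^n$ with orthonormal gradients. It is therefore a linear isometry, which we use to identify the limit space. The heat kernels converge by \cite{AHT}. This proves (a).

The function $f-f(x)-\langle\nabla f(x),\xi\rangle$ and its gradient have $L^2$-Lebesgue value $0$ at a.e.\ $x$. The Poincar\'e inequality, summed over dyadic balls, gives the first expansion in (b). By linearity, one null set serves for all $f$ in a space of countable dimension. We may thus take $f=\langle\nabla\xi_a,\nabla\xi_b\rangle$ and $f=\langle\nabla\xi_a,\nabla g\rangle$, which gives the other two expansions.
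\end{proof}

\subsection{Sobolev maps and the heat flow}\label{ss:maps}

Let $u\in\KS^{1,2}(\Omega,Y)$. By \cite[Theorems~4.12, 5.7 and~6.5, Proposition~6.7]{GT}, $u$ is approximately metrically differentiable almost everywhere, and its metric differential is a Hilbert seminorm. Thus there is a field $\pi=M^2$ of nonnegative symmetric matrices such that, for a.e.\ $x$,
\begin{equation}\label{eq:md}
 \dist_Y(u(x),u(y))=|M(x)\xi_x(y)|+o(\dist(x,y))
\end{equation}
in the sense of approximate limits. The Korevaar--Schoen energy density is $\en/(n+2)$. On each compact subset of $\Omega$, outside a null set,
\begin{equation}\label{eq:hajlasz}
 \dist_Y(u(x),u(y))\le\dist(x,y)\bigl(G(x)+G(y)\bigr),
\end{equation}
where $\|G\|_2$ is controlled by $\cG(u)$ and $\|\dist_Y(u,P)\|_2$ for a fixed $P\in Y$ \cite[Section~2.3]{GT}. If $u$ is locally Lipschitz, doubling turns \eqref{eq:md} into an ordinary expansion, and then $\lip u=\sigma_1$ a.e.\ by Lemma~\ref{lem:normal}(a).

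Put $\sn\ell:=\sinh(\sqrt k\,\ell)/\sqrt k$, with $\sn\ell:=\ell$ if $k=0$, and
\[
 c_1(\ell):=\frac1{\ell^2}\Bigl(\frac{\ell\sn'\ell}{\sn\ell}-1\Bigr),\qquad
 c_2(\ell):=\frac1{\ell^2}-\frac1{\sn^2\ell}.
\]
Both functions are nonnegative and bounded, and both tend to $k/3$ as $\ell\to0$. Let $P',P''\in Y$ have distances $a,b>0$ from a point $P$. Let $P'_\lambda$ and $P''_\mu$ be the points at distances $\lambda a$ and $\mu b$ from $P$ on the geodesics to $P'$ and $P''$, where $\lambda,\mu\in[0,1]$. Triangle comparison and the law of cosines give
\begin{equation}\label{eq:cosine}
 \sn^2\frac{\dist_Y(P'_\lambda,P''_\mu)}2\le\sn^2\frac{\lambda a-\mu b}2
 +\frac{\sn\lambda a\,\sn\mu b}{\sn a\,\sn b}\Bigl(\sn^2\frac{\dist_Y(P',P'')}2-\sn^2\frac{a-b}2\Bigr).
\end{equation}

\begin{lemma}[Linearization of the target]\label{lem:Lambda}
Let $Y_0\subset Y$ be a separable closed convex set containing the essential range of $u$. For a.e.\ $x$ there is a $1$-Lipschitz map $\Lambda_x$ from $Y_0$ to the range of $M(x)$, depending measurably on $x$, with $\Lambda_x(u(x))=0$ and
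\begin{equation}\label{eq:Lambda}
 \nabla\dist_Y^2(u,P)(x)=-2M(x)\Lambda_x(P)\quad\text{a.e., for each }P\in Y_0 .
\end{equation}
Put $\tilde u_x:=\Lambda_x\circ u$, $J(x,y):=\dd\tilde u_x(y)$, $\ell:=\dist_Y(u(x),u(y))$ and
\[
 \nu(x,y):=\ell^2\bigl(\en(x)-|\nabla_x\ell|^2\bigr)=\ell^2\en(x)-|M(x)\tilde u_x(y)|^2\ge0 .
\]
Then for a.e.\ $(x,y)$,
\begin{equation}\label{eq:J}
 J^\top J\le\pi(y),\qquad \en(y)-|J|^2\ge c_2(\ell)\,\nu(y,x).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_P:=\frac12\dist_Y^2(u,P)$. Choose $x$ such that \eqref{eq:md} holds and $f_P$ is approximately differentiable at $x$ with respect to $\xi_x$ for all $P$ in a countable dense subset of $Y_0$. Reshetnyak's four-point inequality \cite[Section~2.1]{KS} gives
\[
 |(f_P-f_{P'})(y)-(f_P-f_{P'})(x)|\le\dist_Y(P,P')\,\dist_Y(u(x),u(y)).
\]
Hence $f_P$ has an approximate differential $-G_x(P)$ at $x$ for every $P\in Y_0$, and
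\[
 |\langle G_x(P)-G_x(P'),v\rangle|\le\dist_Y(P,P')\,|M(x)v|\qquad(v\in\R^n).
\]
Also $G_x(u(x))=0$. So $G_x=M(x)\Lambda_x$ for a unique $1$-Lipschitz map $\Lambda_x$ into the range of $M(x)$. This proves \eqref{eq:Lambda}. The first inequality in \eqref{eq:J} follows from \eqref{eq:md}.

Let $P_\lambda$ be the point with parameter $\lambda$ on the geodesic from $u(x)$ to $P$. By the $\CAT(0)$ inequality, $\lambda f_P+(1-\lambda)f_{u(x)}-f_{P_\lambda}$ attains its minimum at $x$. Therefore $\Lambda_x(P_\lambda)=\lambda\Lambda_x(P)$, and so $|\Lambda_xP'-\Lambda_xP''|\le\lambda^{-1}\dist_Y(P'_\lambda,P''_\lambda)$. Letting $\lambda=\mu\to0$ in \eqref{eq:cosine}, with vertex $u(x)$, we get
\[
 |\Lambda_xP'-\Lambda_xP''|^2\le(a-b)^2+\frac{4ab}{\sn a\sn b}\Bigl(\sn^2\frac{\dist_Y(P',P'')}2-\sn^2\frac{a-b}2\Bigr).
\]
Take $P'=u(y)$ and $P''=u(y')$, and differentiate at $y'=y$. Where $\ell>0$, this gives
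\[
 |J|^2\le|\nabla_y\ell|^2+(\ell/\sn\ell)^2\bigl(\en(y)-|\nabla_y\ell|^2\bigr),
\]
which is the second inequality in \eqref{eq:J}. Where $\ell=0$, that inequality follows from the first.
\end{proof}

Let $v\in\KS^{1,2}_\psi$, $P\in Y$ and $\theta\in\Lip_c(\Omega)$ with $0\le\theta\le1$. The geodesic interpolation $v_\theta:=(1-\theta)v+\theta P$ again belongs to $\KS^{1,2}_\psi$. Indeed, with $\ell=\dist_Y(v,P)$ we have $\dist_Y(v_\theta,v)=\theta\ell\in W^{1,2}_0(\Omega)$ and
\[
 \dist_Y(v_\theta(x),v_\theta(y))\le\dist_Y(v(x),v(y))+|\theta(x)-\theta(y)|\ell(y).
\]
Applying this to $\psi$ with finitely many cut-offs of disjoint supports, we can approximate any simple map. So $\KS^{1,2}_\psi$ is dense in $L^2(\Omega,Y)$. The energy $\cG$ is convex and lower semicontinuous on this class \cite{GT}. By \cite[Sections~1--2]{Ma}, its flow exists for every $u_0\in L^2(\Omega,Y)$. On $(0,\infty)$, the curve $t\mapsto u^t$ is locally Lipschitz in $L^2$, the energy $\cG(u^t)$ is finite and nonincreasing, and
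\begin{equation}\label{eq:EVI}
 \dist_{L^2}^2(u^t,v)-\dist_{L^2}^2(u^{t-h},v)\le2h\bigl(\cG(v)-\cG(u^t)\bigr)
 \qquad(0<h<t,\ v\in\KS^{1,2}_\psi).
\end{equation}
By continuity, one separable set $Y_0$ serves for all slices. From now on the notation of Lemma~\ref{lem:Lambda} refers to the slice $u^t$, and we usually omit $t$.

\section{The coupled two-point inequality}\label{s:two}

We first derive a differential inequality for the distance to a fixed point. We then apply it in each of two variables and couple the variables through the Hodge kernel. Lipschitz regularity is the first consequence.

\subsection{Fixed-target and mean-value inequalities}

For $k=0$ and bounded flows, the next lemma is contained in \cite[Section~3]{HZZ}; see also \cite{ZZ26}.

\begin{lemma}[Fixed-target inequality]\label{lem:fixed}
For $P\in Y$ and $\ell:=\dist_Y(u,P)$,
\[
 \heat\ell^2\ge2\en+2c_1(\ell)\,\ell^2(\en-|\nabla\ell|^2).
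\]
\end{lemma}

\begin{proof}
Let $0\le\phi\in\Lip_c(\Omega\times(0,\infty))$ and $\theta=\varepsilon\phi(\cdot,t)\le1$, and put $v=(1-\theta)u^t+\theta P$. The $\CAT(0)$ inequality gives, pointwise,
\[
 \dist_Y^2(u^t,v)-\dist_Y^2(u^{t-h},v)\ge\theta\bigl(\ell^2(\cdot,t)-\ell^2(\cdot,t-h)\bigr)-\dist_Y^2(u^t,u^{t-h}).
\]
Differentiating \eqref{eq:cosine} shows that the trace of the pull-back tensor of $v$ is at most
\[
 |\nabla((1-\theta)\ell)|^2+\frac{\sn^2((1-\theta)\ell)}{\sn^2\ell}\,(\en-|\nabla\ell|^2)
\]
on $\{\ell>0\}$. On $\{\ell=0\}$, the pull-back tensors of $u^t$ and $v$ vanish a.e. Insert these bounds in \eqref{eq:EVI}, divide by $\varepsilon h$ and integrate in $t$. Let $h\to0$, using $\dist_{L^2}^2(u^t,u^{t-h})=O(h^2)$. Then let $\varepsilon\to0$, using Fatou's lemma. We obtain
\[
 -\iint\ell^2\partial_t\phi\le-2\iint\Bigl(\langle\nabla(\phi\ell),\nabla\ell\rangle+\phi\,(1+c_1(\ell)\ell^2)(\en-|\nabla\ell|^2)\Bigr),
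\]
which is the assertion.
\end{proof}

Let $\cD$ be the set of nonnegative $\phi\in\Lip_c(\Omega\times(0,\infty))$ such that $\phi(\cdot,t)\in D(\Delta)$ for every $t$ and $\Delta\phi$ is bounded.

\begin{lemma}[Mean-value inequality]\label{lem:mean}
Suppose that $0\le f\in L^1_\loc$ and $\iint f(\Delta+\partial_t+2K_-)\phi\ge0$ for all $\phi\in\cD$. If $Q_{2R}\Subset\Omega\times(0,\infty)$, then $\esssup_{Q_R}f\le C(N,K_-R^2)\fint_{Q_{2R}}f$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Let $\chi$ be a good cut-off supported in $B_2$ and equal to $1$ on $B_{3/2}$. Let $\theta(t)$ be a Lipschitz function equal to $0$ for $t\le t_0-3$ and to $1$ for $t\ge t_0-2$. Take a bounded $b\ge0$ vanishing outside $B_1$, and a Lebesgue point $t_1\in(t_0-1,t_0)$ of $t\mapsto f(\cdot,t)\in L^1(B_2)$. Test with $\chi\theta e^{2K_-(t_1-t)}\Ph_{t_1-t}b$, cut off linearly in time on $[t_1-2h,t_1-h]$, and let $h\to0$. This bounds $\int f(\cdot,t_1)b\,\dd\m$ by the terms containing a derivative of $\chi\theta$. On their support, the Gaussian bounds give
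\[
 \Ph_{t_1-t}b+|\nabla\Ph_{t_1-t}b|\le C\|b\|_1/\m(B_2).
\]
As $b$ is arbitrary, the lemma follows.
\end{proof}

By Lemmas~\ref{lem:fixed} and~\ref{lem:mean}, $\dist_Y(u,P)$ is locally bounded on $\Omega\times(0,\infty)$.

\subsection{The coupling}

Put $\dd\mu_s:=p_s(x,y)\,\dd\m(x)\,\dd\m(y)\,\dd t$. For functions of $(x,y)$ define
\[
 \Gamma(f,w):=\langle\nabla_xf,\nabla_xw\rangle+\langle\nabla_yf,\nabla_yw\rangle
 +\langle\nabla_xf,O_s\nabla_yw\rangle+\langle\nabla_xw,O_s\nabla_yf\rangle .
\]
Write $\Gamma(f):=\Gamma(f,f)$ and $\Gamma^+(f):=\Gamma(f)+4K_-s(|\nabla_xf|^2+|\nabla_yf|^2)$. For small $s$, the form $\Gamma^+$ is nonnegative, and $|\nabla_xf+O_s\nabla_yf|^2\le\Gamma^+(f)$. Let $f$ have compact support and square-integrable partial gradients, and let $g\in D(\Delta)$. Then \eqref{eq:commute} gives
\begin{equation}\label{eq:symmetric}
 \iint\Gamma(f,g(x))\,p_s\,\dd\m\,\dd\m=\iint\langle\nabla_x(fp_s),\nabla g(x)\rangle\,\dd\m\,\dd\m
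 =-\iint f\,\Delta g(x)\,p_s\,\dd\m\,\dd\m .
\end{equation}
The same holds with the roles of $x$ and $y$ exchanged. With $M=M(x)$, define
\begin{align*}
 D_s&:=r^{-2}\bigl(\en(x)+\en(y)-2J:M\widehat O_s\bigr),\\
 E_s&:=r^{-2}\bigl(e^{-Ks}|J-M\widehat O_s|^2+(2c_1(\ell)+e^{-Ks}c_2(\ell))\,\nu(x,y)\bigr).
\end{align*}
Since $|M\widehat O_s|^2\le\en(x)$, we have
\begin{equation}\label{eq:D-lower}
 r^2D_s\ge|J-M\widehat O_s|^2+\bigl(\en(y)-|J|^2\bigr),
\end{equation}
and both terms on the right are nonnegative.

\begin{proposition}[Coupled two-point inequality]\label{prop:two}
Let $q:=r^{-2}\dist_Y^2(u(x,t),u(y,t))$ and $K_s:=r^{-2}(1-e^{-Ks})$. For $0\le w\in\Lip_c(\Omega\times\Omega\times(0,\infty))$, put $\bar w(x,y,t):=w(x,y,t)+w(y,x,t)$. Then
\begin{equation}\label{eq:two}
 \int\bigl(q\,\partial_tw-\Gamma(q,w)\bigr)\dd\mu_s\ge\int\bar w\,\bigl[E_s+K_s(\en(x)+\en(y))\bigr]\dd\mu_s .
\end{equation}
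The same inequality holds with $e^{-Ks}D_s$ in place of $E_s$.
\end{proposition}

\begin{proof}
We double the time variable, following Kruzhkov's method. Let $\varrho_h$ be a mollifier on $\R$, and consider the test function
\[
 p_s(x,y)\,w\bigl(x,y,\tfrac{t+t'}2\bigr)\varrho_h(t-t').
\]
Apply Lemma~\ref{lem:fixed} in $(x,t)$ with $P=u(y,t')$, and in $(y,t')$ with $P=u(x,t)$. Integrate over the remaining variables and add. The terms containing $\varrho_h'$ cancel. Since $u$ is locally bounded and continuous in time with values in $L^2$, formula \eqref{eq:Lambda} allows us to let $h\to0$. With $F:=r^2q$, we obtain
\begin{equation}\label{eq:uncoupled}
\begin{split}
 &\iiint\bigl(p_sF\partial_tw-\langle\nabla_xF,\nabla_x(p_sw)\rangle-\langle\nabla_yF,\nabla_y(p_sw)\rangle\bigr)\dd\m\,\dd\m\,\dd t\\
 &\qquad\ge\int\bar w\,\bigl[\en(x)+\en(y)+2c_1(\ell)\nu(x,y)\bigr]\dd\mu_s .
\end{split}
\end{equation}
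For fixed $(x,t)$, the components of $w\nabla_xF=-2wM\tilde u_x$ are Sobolev functions of $y$. Applying \eqref{eq:commute} to them and taking the trace gives
\[
 \int w\langle\nabla_xF,\nabla_xp_s\rangle\dd\m(y)
 =\int\bigl(\langle\nabla_xF,O_s\nabla_yw\rangle-2w\,J:MO_s\bigr)p_s\,\dd\m(y).
\]
Insert this identity, and the one with $x$ and $y$ exchanged, in \eqref{eq:uncoupled}. The result is
\[
 \int\bigl(F\partial_tw-\Gamma(F,w)\bigr)\dd\mu_s
 \ge\int\bar w\,\bigl[\en(x)+\en(y)-2J:MO_s+2c_1(\ell)\nu(x,y)\bigr]\dd\mu_s .
\]
The last bracket equals $r^2e^{-Ks}D_s+r^2K_s(\en(x)+\en(y))+2c_1(\ell)\nu(x,y)$. This proves the version with $D_s$. For the version with $E_s$, use \eqref{eq:D-lower} and \eqref{eq:J}. Then replace $\nu(y,x)$ by $\nu(x,y)$, which is allowed because $\bar w\,\mu_s$ and $\ell$ are symmetric.
\end{proof}

The same proof applies to $F^h:=\dist_Y^2(u(x,t),u(y,t+h))$ for a fixed $h>0$. In that case each of the two mixed terms $J:MO_s$ is at most $e^{-Ks}(\en(x,t)\,\en(y,t+h))^{1/2}$. Hence
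\begin{equation}\label{eq:shift}
 \int\bigl(F^h\partial_tw-\Gamma(F^h,w)\bigr)\dd\mu_s\ge-Cs\int w\,\bigl(\en(x,t)+\en(y,t+h)\bigr)\dd\mu_s .
\end{equation}

\subsection{Lipschitz regularity}

\begin{theorem}[Lipschitz bound and remainder bound]\label{thm:lip}
Part \textup{(i)} of Theorem~\ref{thm:main} holds. Moreover, for compact sets $\mathcal K\subset\Omega$ and $\mathcal I\subset(0,\infty)$, and for all small $s$,
\begin{equation}\label{eq:deficit}
 \int_{\mathcal K\times\mathcal K\times\mathcal I}D_s\,\dd\mu_s\le C .
\end{equation}
\end{theorem}

\begin{proof}
Let $\phi\in\cD$, and let $0\le\chi\in\Lip_c(\Omega)$ equal $1$ near the spatial projection of $\supp\phi$. Take $w=\phi(x,t)\chi(y)$. By \eqref{eq:symmetric}, the left side of \eqref{eq:two} equals
\[
 \iint\en_s\,(\Delta+\partial_t)\phi\,\dd\m\,\dd t+o(1),\qquad
 \en_s(x,t):=\int\chi(y)\,q\,p_s(x,y)\,\dd\m(y).
\]
By \eqref{eq:md}, for a.e.\ $x$ the difference $q-\pi(x)(\zeta,\zeta)$ tends to $0$ in $p_s(x,\cdot)\m$-measure. By \eqref{eq:hajlasz}, the functions $\chi q$ are uniformly integrable for these measures when $x$ is a Lebesgue point of $G^2$. Hence $\en_s\to\int\pi(z,z)\,\dd\gamma=\en$ a.e.\ on $\supp\phi$. Since $\en_s\le C(G^2+\Ph_{cs}(G^2))$, the convergence holds in $L^1$ on each time slice, with norms bounded uniformly in $s$ and $t$. Using $K_s\to K/2$, we conclude that \eqref{eq:deficit} holds and that
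\[
 \iint\en\,(\Delta+\partial_t-2K)\phi\ge0 .
\]
Lemma~\ref{lem:mean} gives $\esssup_{Q_R}\en\le C\fint_{Q_{2R}}\en$. Lemma~\ref{lem:fixed}, tested with a good cut-off times a time cut-off, gives $\fint_{Q_{2R}}\en\le CR^{-2}\fint_{Q_{4R}}\dist_Y^2(u,P)$. Now apply the local Sobolev-to-Lipschitz property to $\dist_Y(u^t,P')$, for $P'$ in a countable dense subset of $Y_0$. This yields the spatial Lipschitz bound \eqref{eq:lip} for a.e.\ $t$. It holds for every $t$ by continuity in $L^2$.

With the same $w$, let $s\to0$ in \eqref{eq:shift}. We find that $\dist_Y^2(u(x,t),u(x,t+h))$ satisfies the hypothesis of Lemma~\ref{lem:mean}. Its spatial integral is $O(h^2)$, locally uniformly in $t$. Hence the function itself is $O(h^2)$ locally uniformly, which is the Lipschitz bound in time.
\end{proof}

\section{The Hodge kernel near the diagonal}\label{s:hodge}

The two lemmas of this section concern the source alone. Fix $g\in\Test$ and write
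\[
 V:=\nabla g,\quad H:=\Hess g,\quad \vartheta:=|H|+\sqrt s\,|\nabla\Delta g|,\quad
 \delta_sg(x,y):=\frac{g(y)-g(x)}r .
\]
For $0\le a\in L^2\cap L^\infty$, put $a_\tau:=\Ph_\tau a$ and $Z[a_\tau]:=2H\nabla a_\tau+a_\tau\nabla\Delta g$. Differentiating $\tau\mapsto\vec\Ph_{s-\tau}(a_\tau V)$ and using \eqref{eq:hodge-leibniz} and \eqref{eq:gauss}, we get
\begin{equation}\label{eq:duhamel}
 \eta_s[a]:=\vec\Ph_s(aV)-a_sV=\int_0^s\vec\Ph_{s-\tau}Z[a_\tau]\,\dd\tau,
 \qquad|Z[a_\tau]|\le C\tau^{-1/2}\vartheta\,\Ph_{c\tau}a .
\end{equation}

\begin{lemma}[First-order expansion]\label{lem:first}
For a.e.\ $x$ we have $O_s(x,\cdot)=\dd\xi_x+o(r)$ in $L^2$. The same holds for $\widehat O_s$.
\end{lemma}

\begin{proof}
The operator $\eta_s$ has the kernel $p_s(x,y)(O_sV(y)-V(x))$. So \eqref{eq:duhamel} gives, for a.e.\ $(x,y)$,
\[
 p_s\,|O_sV(y)-V(x)|\le C\int_0^s\tau^{-1/2}\!\int\hat p_{s-\tau}(x,x')\,\vartheta(x')\,\hat p_\tau(x',y)\,\dd\m(x')\,\dd\tau .
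\]
Using rational coefficients first, we may take the same null set for all dyadic $s$ and all $g\in\mathcal P$. Apply the Cauchy--Schwarz inequality in $x'$, the Chapman--Kolmogorov formula, and Minkowski's inequality in $\tau$. This gives
\[
 \Bigl(\fint_{B_{Rr}(x)}|O_sV(y)-V(x)|^2\dd\m(y)\Bigr)^{1/2}
 \le C_R\int_0^s\tau^{-1/2}\bigl(\Ph_{c(s-\tau)}(\vartheta^2)(x)\bigr)^{1/2}\dd\tau .
\]
If $g$ is a component of $\xi_x$, up to a constant, then $|H|^2$ has Lebesgue value $0$ at $x$, and the right side is $o(r)$. Thus $O_s\dd\xi^\top=I+o(r)$ in $L^2$. By Lemma~\ref{lem:normal}(b), $(O_s-\dd\xi)\dd\xi^\top=o(r)$ in $L^2$. Where $|\dd\xi\,\dd\xi^\top-I|\le\frac12$, the inverse of $\dd\xi^\top$ is bounded. The remaining set has relative measure $o(r^2)$, and $O_s-\dd\xi$ is bounded on it.
\end{proof}

For $f\in\Lip_c(X\times X)$, define its average over Brownian bridges by
\[
 f^\flat(x'):=\frac1s\int_0^sf_\tau(x')\,\dd\tau,\qquad
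 f_\tau(x'):=\iint p_\tau(x',x)\,p_{s-\tau}(x',y)f(x,y)\,\dd\m(x)\,\dd\m(y).
\]

\begin{lemma}[The second-order term]\label{lem:second}
Let $f\in\Lip_c(X\times X)$ and $L>0$. Then
\begin{gather}
 \|\nabla f^\flat\|_2^2\le\iint\Gamma^+(f)\,p_s\,\dd\m\,\dd\m,\label{eq:bridge}\\
 \iint e^{L\dist(x,y)/r}\,\Gamma^+(\delta_sg)\,p_s\,\dd\m\,\dd\m\le C(L,g).\label{eq:weighted}
\end{gather}
If moreover $|f|\le L\phi(x)e^{L\dist(x,y)/r}$ for a bounded Lipschitz function $\phi\ge0$, then
\begin{equation}\label{eq:second}
 \Bigl|\iint f\,\Gamma(\delta_sg)\,p_s\,\dd\m\,\dd\m-\Gamma_2(g)[f^\flat]\Bigr|
 \le C(L,K,N)\int(\phi+r\Lip\phi)\,\vartheta^2\,\dd\m .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:commute},
\[
 \nabla f_\tau(x')=\iint p_\tau(x',x)p_{s-\tau}(x',y)\bigl(O_\tau(x',x)\nabla_xf+O_{s-\tau}(x',y)\nabla_yf\bigr)\dd\m\,\dd\m .
\]
In particular $f^\flat$ is Lipschitz. Square, apply Jensen's inequality and integrate in $x'$. The Chapman--Kolmogorov formula for $p_sO_s$ turns the mixed term into $2\langle\nabla_xf,O_s\nabla_yf\rangle p_s$. The other two terms contribute at most $e^{2K_-s}(|\nabla_xf|^2+|\nabla_yf|^2)p_s$. This proves \eqref{eq:bridge}.

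Next, $r^2\Gamma(\delta_sg)=|V(x)|^2+|V(y)|^2-2\langle V(x),O_sV(y)\rangle$. Let $0\le a,b\in L^2\cap L^\infty$. Using \eqref{eq:duhamel} for $a$ and then for $b$, we find
\begin{align*}
 &r^2\iint b(x)a(y)\Gamma(\delta_sg)p_s
 =\int(a_sb+ab_s)|V|^2-2\int\langle\vec\Ph_s(aV),bV\rangle\\
 &\qquad=\int(ab_s-a_sb)|V|^2-2\int_0^s\!\!\int\bigl\langle Z[a_\tau],\,b_{s-\tau}V+\eta_{s-\tau}[b]\bigr\rangle\,\dd\tau .
\end{align*}
Differentiating $\tau\mapsto\int a_\tau b_{s-\tau}|V|^2$ gives
\[
 \int(ab_s-a_sb)|V|^2=2\int_0^s\!\!\int H(b_{s-\tau}\nabla a_\tau-a_\tau\nabla b_{s-\tau},V)\,\dd\tau .
\]
Combining the two identities with \eqref{eq:gamma2}, we obtain
\[
 \iint b(x)a(y)\Gamma(\delta_sg)p_s
 =\frac1s\int_0^s\Gamma_2(g)[a_\tau b_{s-\tau}]\,\dd\tau-\frac1s\int_0^s\!\!\int\langle Z[a_\tau],\eta_{s-\tau}[b]\rangle\,\dd\tau .
\]
Estimate the last term by \eqref{eq:duhamel}. Since $a$ and $b$ are arbitrary, for a.e.\ $(x,y)$ we get
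\begin{align*}
 &\Bigl|\Gamma(\delta_sg)\,p_s(x,y)-\frac1s\int_0^s\!\!\int p_\tau(x,x')p_{s-\tau}(x',y)\,\dd\Gamma_2(g)(x')\,\dd\tau\Bigr|\\
 &\quad\le\frac Cs\iint_{\substack{\tau,\tau'>0\\ \tau+\tau'<s}}\iint
 \hat p_\tau(x,x')\vartheta(x')\,\hat p_{s-\tau-\tau'}(x',y')\,\vartheta(y')\hat p_{\tau'}(y',y)\,
 \dd\m(x')\dd\m(y')\frac{\dd\tau\,\dd\tau'}{\sqrt{\tau\tau'}} .
\end{align*}
Multiply by $\phi(x)e^{L\dist(x,y)/r}$ and integrate in $(x,y)$. On the right, use $2\vartheta(x')\vartheta(y')\le\vartheta^2(x')+\vartheta^2(y')$. Compare $\phi(x)$ with $\phi(x')$ in the first resulting term and with $\phi(y')$ in the second. The triangle inequality and the exponential moments in \eqref{eq:gauss} control the other three spatial integrals. The integral of $(\tau\tau')^{-1/2}$ is $O(s)$. This proves \eqref{eq:second}.

The same computation with $\phi=1$ proves \eqref{eq:weighted}, because the measure $\Gamma_2(g)$ is finite and $\Gamma^+(\delta_sg)-\Gamma(\delta_sg)\le C(|V(x)|^2+|V(y)|^2)$.
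\end{proof}

\section{Sobolev regularity of the pull-back tensor}\label{s:sobolev}

We introduce a class of tensors on which the Ricci measure acts as a quadratic form. We show that $\pi$ belongs to it locally, and we then construct $A$ by a blow-up.

\subsection{Tensors of finite Ricci energy}

Let $\cB$ be the algebra of bounded matrix fields $B$ such that $B$ and $B^\top$ map $\cU$ into itself and, for some tensor $\nabla B\in L^2$,
\[
 \nabla_i(BU)=(\nabla_iB)U+B\nabla_iU\qquad(U\in\cU).
\]
Suppose that $B_j\in\cB$ converge to $B$ boundedly and locally in measure, with $\nabla B_j$ bounded in $L^2$. Then $B_jU$ and $B_j^\top U$ converge weakly in $H^{1,2}_C$ for each $U\in\cU$. So $B\in\cB$ and $\nabla B_j\rightharpoonup\nabla B$. We call this the \emph{closure property}.

A finite sum $T=\sum_aU_a\otimes\nabla g_a$, with $U_a\in\cU$ and arbitrary $g_a\in\Test$, is called \emph{elementary}. It belongs to $\cB$. For $B\in\cB$ put
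\begin{equation}\label{eq:R}
 \cR(B,T):=\sum_a\Ric_K(B^\top U_a,g_a).
\end{equation}
For two elementary tensors, $\cR(T',T)=\sum_{a,b}\Ric_K(\langle U'_b,U_a\rangle\nabla g'_b,g_a)$. This expression is symmetric, so it does not depend on the representations. By \eqref{eq:ric-positive}, applied to Gram matrices,
\begin{equation}\label{eq:R-bounds}
 0\le\cR(BT,BT)\le\|B\|_\infty^2\,\cR(T,T),\qquad \cR(T,BT)\ge0\ \text{ if }B=B^\top\ge0 .
\end{equation}
An \emph{approximating sequence} for a matrix field $T$ is a sequence of elementary tensors $T_j\to T$ in $L^2$ with $\|T_j\|_\infty+\|\nabla T_j\|_2+\cR(T_j,T_j)$ bounded. Let $\cA$ be the set of fields that have one.

\begin{lemma}[Calculus in $\cA$]\label{lem:A}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $\cA\subset\cB$ and $\cB\cA\subset\cA$. For $T\in\cA$ we have $\tr T\in W^{1,2}$ and $\nabla_i\tr T=\tr\nabla_iT$.
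\item $\cR$ extends to a bilinear form on $\cA$ that agrees with \eqref{eq:R}. If $T\in\cA$ and $S_j$ is an approximating sequence for $S$, then $\cR(T,S_j)\to\cR(T,S)$. The inequalities \eqref{eq:R-bounds} hold for $T\in\cA$.
\item Let $T\in\cA$ be symmetric. Let $\Theta$ be a smooth $O(n)$-equivariant self-map of the symmetric matrices, and let $\Psi$ be a smooth $O(n)$-invariant function on them. Then $\Theta(T)\in\cB$ and $\Psi(T)-\Psi(0)\in W^{1,2}$, and the chain rule holds for both.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for elementary tensors. It passes to the limit by the closure property and \eqref{eq:R-bounds}.

Let $\mathcal H$ be the Hilbert space obtained from the elementary tensors and the form $\cR$ by taking the quotient and completing. An approximating sequence $T_j$ for $T$ is bounded in $\mathcal H$. By \eqref{eq:R}, $\cR(T_j,T')\to\cR(T,T')$ for each elementary $T'$. So $T_j$ converges weakly in $\mathcal H$ to an element $[T]$ that depends only on $T$. Define $\cR(T,S):=\langle[T],[S]\rangle_{\mathcal H}$. By \eqref{eq:R-bounds}, left multiplication by $B\in\cB$ extends to a bounded operator on $\mathcal H$, which is nonnegative if $B=B^\top\ge0$. This operator sends $[T]$ to $[BT]$. This proves (b).

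An invariant polynomial is a polynomial in the traces $\tr T^j$. An equivariant polynomial is a combination of powers of $T$ with invariant polynomial coefficients. For such maps, (c) follows from (a) and the Leibniz rule. In general, approximate in $C^1$ on a large ball by polynomials, average them over $O(n)$, and use the closure property.
\end{proof}

For $L>0$, let $\mathcal E_L(T)$ be the infimum of $\liminf_j(\|\nabla T_j\|_2^2+\cR(T_j,T_j))$ over all sequences of elementary tensors $T_j\to T$ in $L^2$ with $|T_j|\le L$. This functional is convex and lower semicontinuous on $L^2$. If $\mathcal E_L(T)<\infty$, then $T\in\cA$ and $\|\nabla T\|_2^2\le\mathcal E_L(T)$.

\begin{proposition}[Approximation of the pull-back tensor]\label{prop:approx}
Let $\chi\in\Lip_c(\Omega)$ with $0\le\chi\le1$, and let $\mathcal I\subset(0,\infty)$ be a compact interval. There is $L$ such that $\int_{\mathcal I}\mathcal E_L(\chi\pi^t)\,\dd t<\infty$.
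\end{proposition}

\begin{proof}
Let $\mathcal K\subset\Omega$ be a compact neighborhood of $\supp\chi$, and let $\chi_1\in\Lip_c(\Omega)$ equal $1$ near $\mathcal K$. For $x\in\mathcal K$ and $t\in\mathcal I$, the $\R^n$-valued functions $f_x:=\chi_1\tilde u_x$ are uniformly bounded and uniformly Lipschitz. Put
\[
 \alpha_s(x):=\frac1s\int\Bigl(\en(x)+|\dd f_x|^2-2\,\dd f_x:M\widehat O_s
 +\bigl|\chi\pi-\chi(x)\dd f_x^\top\dd f_x\bigr|^2\Bigr)p_s(x,\cdot)\,\dd\m ,
\]
where $M=M(x)$. Near $\mathcal K$ we have $\dd f_x=J$, and $|\pi(y)-J^\top J|\le\en(y)-|J|^2$ by \eqref{eq:J}. So the bracket is at most $C(sD_s+\dist^2(x,y))$ there, and \eqref{eq:deficit} gives $\int_{\mathcal I}\int_{\mathcal K}\alpha_s\le C$.

\emph{Step 1: smoothing $f_x$.} For $0\le\tau\le s/2$, put $\omega_x:=\dd\Ph_\tau f_x$ and
\[
 \beta(\tau):=\int\bigl(\en(x)+|\omega_x|^2-2\,\omega_x:M\widehat O_{s-\tau}\bigr)p_{s-\tau}(x,\cdot)\,\dd\m .
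\]
By \eqref{eq:commute} and the Chapman--Kolmogorov formula, the integral of the mixed term is $e^{-K\tau}$ times its value at $\tau=0$. The Bakry--\'Emery estimate gives $\Ph_{s-\tau}|\omega_x|^2\le e^{-2K\tau}\Ph_s|\dd f_x|^2$. Hence, for each $\tau$ and a.e.\ $x$,
\begin{equation}\label{eq:beta}
 \int|\omega_x-M\widehat O_{s-\tau}|^2p_{s-\tau}(x,\cdot)\,\dd\m\le\beta(\tau)\le s\alpha_s(x)+Cs .
\end{equation}
It follows that $\tau\mapsto\Ph_{s-\tau}|\omega_x|^2(x)$ decreases by at most $s\alpha_s(x)+Cs$ between $\tau=s/4$ and $\tau=s/2$. Its derivative is $-2\sum_a\Gamma_2(g^a_x)[p_{s-\tau}(x,\cdot)]$, where $g_x^a$ are the components of $\Ph_\tau f_x$. By \eqref{eq:gamma2}, we can therefore fix $\tau\in(s/4,s/2)$, independent of $x$ and $t$, such that
\[
 \kappa_s(x):=\sum_a\Bigl(\Ric_K\bigl(p_{s-\tau}(x,\cdot)\nabla g^a_x,g^a_x\bigr)+\int|\Hess g^a_x|^2p_{s-\tau}(x,\cdot)\,\dd\m\Bigr)
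\]
satisfies $\int_{\mathcal I}\int_{\mathcal K}\kappa_s\le C$. Put $m_s(t):=1+\int_{\mathcal K}(\alpha_s+\alpha_{s-\tau}+\kappa_s)\,\dd\m$. Then $\int_{\mathcal I}m_s\,\dd t\le C$.

\emph{Step 2: averaging over $x$.} Define
\[
 T_s(y):=\int\chi(x)\,\omega_x^\top\omega_x(y)\,p_{s-\tau}(x,y)\,\dd\m(x),\qquad
 \Sigma(x,y):=\chi(x)\,\omega_x^\top\omega_x(y)-\chi(y)\pi(y).
\]
The fields $T_s$ are uniformly bounded. Compare both $\omega_x$ and $\dd f_x$ with $M\widehat O_{s-\tau}$, using \eqref{eq:beta} and the definition of $\alpha_{s-\tau}$. This gives $\iint|\Sigma|^2p_{s-\tau}\le Cs\,m_s$. Since $p_{s-\tau}(\cdot,y)$ has integral $1$,
\begin{align*}
 T_s-\chi\pi&=\int\Sigma\,p_{s-\tau}\,\dd\m(x),\\
 \nabla T_s&=\int\chi(x)\nabla(\omega_x^\top\omega_x)\,p_{s-\tau}\,\dd\m(x)+\int\nabla_yp_{s-\tau}\otimes\Sigma\,\dd\m(x).
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{eq:fisher},
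\[
 \|T_s-\chi\pi\|_2^2\le Cs\,m_s,\qquad\|\nabla T_s\|_2^2\le Cm_s .
\]

\emph{Step 3: the Ricci energy.} The family $(f_x)$ is relatively compact for uniform convergence. On functions with a fixed compact support, $f\mapsto\Ph_\tau f$ is continuous from the supremum norm to the norm $\|\nabla g\|_\infty+\|\nabla g\|_2+\|\Delta g\|_{W^{1,2}}$. Also, $x\mapsto p_{s-\tau}(x,\cdot)$ is continuous into $W^{1,2}\cap L^\infty$. Partition $\mathcal K$ into Borel sets $\mathcal K_i\ni x_i$ on which $(x,f_x)$ is nearly constant. As the partition is refined, the Riemann sums
\[
 T=\sum_{i,a}U_{ia}\otimes\nabla g^a_{x_i},\qquad U_{ia}:=b_i\nabla g_{x_i}^a,\quad
 b_i:=\m(\mathcal K_i)\chi(x_i)\,p_{s-\tau}(x_i,\cdot),
\]
converge to $T_s$ in $L^2\cap L^\infty$, and their gradients converge in $L^2$. For fine partitions $\sum_ib_i\le2$. So the Gram matrix of the $U_{ia}$ is at most $C\operatorname{diag}(b_i)$, by the Cauchy--Schwarz inequality. Then \eqref{eq:ric-positive} gives
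\[
 \cR(T,T)\le C\sum_i\m(\mathcal K_i)\kappa_s(x_i),
\]
and the right side tends to $C\int_{\mathcal K}\kappa_s\,\dd\m$. Thus $\mathcal E_L(T_s)\le Cm_s$ for a fixed $L$.

By Fatou's lemma, $\liminf_sm_s$ is integrable on $\mathcal I$. Along a subsequence realizing a finite lower limit we have $T_s\to\chi\pi^t$ in $L^2$. Hence $\mathcal E_L(\chi\pi^t)\le C\liminf_sm_s(t)$.
\end{proof}

In particular, $\nabla\pi$ and $\nabla\en$ exist and belong to $L^2_\loc(\Omega\times(0,\infty))$.

\subsection{The tangential Hessian}

\begin{proposition}[Blow-up of the remainder]\label{prop:blowup}
At a.e.\ $(x,t)$ there is a unique symmetric bilinear map $A$ with values in the range of $M$ such that $\nabla_i\pi=MA_i+A_i^\top M$. It depends measurably on $(x,t)$. For $g\in\Test$, $V=\nabla g(x)$ and a.e.\ $(x,t)$,
\begin{equation}\label{eq:blowup}
 \lim_{R\to\infty}\liminf_{s\to0}\int_{B_{Rr}(x)}\cosh(\delta_sg)\,E_s\,p_s(x,y)\,\dd\m(y)
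 \ge e^{|V|^2/2}\bigl(\tr\cQ+\cQ(V,V)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ lie in the interior of a compact set $\mathcal K\subset\Omega$, and put $\overline D_s(x,t):=\int_{\mathcal K}D_s\,p_s(x,\cdot)\,\dd\m$. By \eqref{eq:deficit} and Fatou's lemma, $\liminf_s\overline D_s<\infty$ a.e. By \eqref{eq:deficit} again, the sum of $r\overline D_s$ over small dyadic $s$ is integrable, so $r\overline D_s\to0$ a.e. Fix a point where both statements hold and where Lemmas~\ref{lem:normal} and~\ref{lem:first} apply. Then \eqref{eq:D-lower} gives
\begin{equation}\label{eq:small}
 |J-M\dd\xi|^2+|\pi-J^\top J|=o(r)\quad\text{in }L^1 .
\end{equation}
On the rescaled balls, the maps $\tilde u_x/r-M\zeta$ are equi-Lipschitz and vanish at $x$. By \eqref{eq:small} and the Poincar\'e inequality, they tend to $0$ uniformly. Together with \eqref{eq:md}, this yields
\begin{equation}\label{eq:curvature}
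 r^{-2}\bigl(2c_1(\ell)+e^{-Ks}c_2(\ell)\bigr)\nu(x,\cdot)\longrightarrow k(\en\pi-\pi^2)(z,z)
\end{equation}
locally uniformly on the tangent space. Similarly, $\delta_sg\to\langle V,z\rangle$.

Fix $R$, and consider any subsequence along which $X_s:=(J-M\dd\xi)/r$ is bounded in mean square on $B_{Rr}(x)$. Such subsequences exist because $\liminf_s\overline D_s<\infty$. The matrix $X_s$ is the rescaled differential of $r^{-2}(\tilde u_x-M\xi)$. Subtract the mean values of these maps. By the Poincar\'e inequality and Sobolev compactness \cite[Section~4]{AH}, a further subsequence converges to a map $v\in W^{1,2}(B_R,\R^n)$ with values in the range of $M$, and $X_s\dd\xi^\top\rightharpoonup Dv$ weakly in $L^2$. As $\dd\xi\to I$ boundedly in measure, we also have $X_s\rightharpoonup Dv$.

By Lemma~\ref{lem:normal}(b), $J\dd\xi^\top=M+rX_s\dd\xi^\top+o(r)$ in $L^2$ on $B_{Rr}(x)$. The proof of that lemma applies to the Sobolev functions $\pi(\nabla\xi_a,\nabla\xi_b)$, and gives
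\[
 \dd\xi\,\pi\,\dd\xi^\top=\pi(x)+r\sum_i\zeta_i\nabla_i\pi(x)+o(r)\quad\text{in }L^2 .
\]
Compare this with $(J\dd\xi^\top)^\top(J\dd\xi^\top)$, using \eqref{eq:small}. Dividing by $r$ and passing to the limit, we obtain
\begin{equation}\label{eq:korn}
 M\,Dv+Dv^\top M=\sum_iz_i\nabla_i\pi(x)\quad\text{on }B_R .
\end{equation}
It follows that, in the sense of distributions,
\[
 \partial_a\partial_b(Mv)_c=\tfrac12\bigl(\nabla_a\pi_{bc}+\nabla_b\pi_{ac}-\nabla_c\pi_{ab}\bigr)(x).
\]
So $v$ is a polynomial of degree at most two. Differentiating \eqref{eq:korn} shows that $A:=D^2v$ has the required property. Conversely, for any $A$ with that property, $(MA(\epsilon_a,\epsilon_b))_c$ equals the right side of the last display. This gives uniqueness and measurability.

We have $Dv=\sum_iz_iA_i+Dv(0)$. The weight $\cosh\langle V,z\rangle$ is even, so lower semicontinuity gives
\[
 \liminf_{s\to0}\int_{B_{Rr}(x)}\cosh(\delta_sg)\,|X_s|^2p_s\,\dd\m
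 \ge\int_{B_R}\cosh\langle V,z\rangle\,\Bigl|\sum_iz_iA_i\Bigr|^2\dd\gamma .
\]
This holds for the full sequence, because we may start from a subsequence realizing the lower limit whenever that limit is finite. By Lemma~\ref{lem:first}, we may replace $X_s$ by $(J-M\widehat O_s)/r$. Since $A$ is symmetric, $|\sum_iz_iA_i|^2=\sum_i|A_iz|^2$. Add \eqref{eq:curvature} and let $R\to\infty$. The left side of \eqref{eq:blowup} is then at least $\int\cosh\langle V,z\rangle\,\cQ(z,z)\,\dd\gamma$, which equals the right side.
\end{proof}

\section{The matrix inequality}\label{s:matrix}

We now insert exponential weights in Proposition~\ref{prop:two}. This first gives the inequality in the direction $\nabla g$ up to two errors, which we then remove. For $g\in\Test$, $V=\nabla g$ and $\varphi\in\Lip_c(\Omega\times(0,\infty))$, put
\begin{align*}
 \mathbf b(\varphi)&:=\iint\bigl(\en\,\partial_t\varphi-\langle\nabla\en,\nabla\varphi\rangle-2\varphi(\tr\cQ+K\en)\bigr),\\
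 \mathbf B_g(\varphi)&:=\iint\bigl(\pi(V,V)\partial_t\varphi-\nabla\pi:\nabla(\varphi\,V\otimes V)-2\varphi\,\cQ(V,V)\bigr)-2\int\Ric(\varphi\pi V,g)\,\dd t .
\end{align*}

\begin{proposition}[Tilted inequality]\label{prop:tilt}
We have $\cQ\in L^1_\loc$. For $\varphi\ge0$ supported in a fixed compact set,
\begin{equation}\label{eq:tilt}
 \mathbf B_g(\varphi)+\mathbf b(\varphi)\ge-C_g\iint\varphi\,|\Hess g|^2,
\end{equation}
where $C_g$ depends on $g$ only through an upper bound for $\Lip g$.
\end{proposition}

\begin{proof}
Let $\phi\in\cD$ be supported in a slightly larger fixed compact set. Let $0\le\chi\in\Lip_c(\Omega)$ equal $1$ near the spatial projection of that set. Put $H=\Hess g$ and
\[
 W:=e^{\delta_sg},\qquad w:=\phi(x,t)\chi(y)W,\qquad f:=wq .
\]
By Theorem~\ref{thm:lip}, $f$ is Lipschitz. Moreover,
\begin{equation}\label{eq:f-bounds}
 0\le f\le L\phi\,e^{L\dist(x,y)/r},\qquad r(|\nabla_xf|+|\nabla_yf|)\le Ce^{C\dist(x,y)/r},
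\end{equation}
where $L$ depends only on $\Lip g$, on $\chi$, and on a local Lipschitz constant of $u$.

\emph{Step 1: an energy bound.} Test \eqref{eq:two} with $w^2q$. The right side is at least $-C$. On the left,
\[
 \int q\,\partial_t(w^2q)\,\dd\mu_s=\frac12\int q^2\partial_t(w^2)\,\dd\mu_s\le C,\qquad
 \Gamma(q,w^2q)=\Gamma(f)-q^2\Gamma(w).
\]
Also $\Gamma(w)\le CW^2(1+\Gamma^+(\delta_sg))$. So \eqref{eq:weighted} and \eqref{eq:f-bounds} give $\int\Gamma^+(f)\,\dd\mu_s\le C$. By \eqref{eq:bridge} and Jensen's inequality, $f^\flat$ is bounded in $L^2((0,\infty);W^{1,2})$.

\emph{Step 2: the limit.} Now test \eqref{eq:two} with $w$. For $\tilde f:=\chi Wq$, the Leibniz rule gives
\[
 \Gamma(\chi q,\phi W)=\Gamma(\tilde f,\phi)+\Gamma(f,\delta_sg)-2\tilde f\,\Gamma(\phi,\delta_sg)-f\,\Gamma(\delta_sg).
\]
The left side differs from $\Gamma(q,w)$ only by off-diagonal terms containing $\nabla\chi$. By \eqref{eq:symmetric}, the left side of \eqref{eq:two} therefore equals
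\begin{equation}\label{eq:expanded}
 \int\tilde f\,\bigl[(\Delta+\partial_t)\phi+2\Gamma(\phi,\delta_sg)+\phi\,\delta_s\Delta g\bigr]\dd\mu_s
 +\int f\,\Gamma(\delta_sg)\,\dd\mu_s+o(1).
\end{equation}
Note that $\Gamma(\phi,\delta_sg)=r^{-1}\langle\nabla\phi,O_sV(y)-V(x)\rangle$. At a.e.\ $(x,t)$, Lemmas~\ref{lem:normal} and~\ref{lem:first} give the following limits in $p_s(x,\cdot)\m$-measure:
\[
 \tilde f\to e^{\langle V,z\rangle}\pi(z,z),\qquad
 \Gamma(\phi,\delta_sg)\to H(\nabla\phi,z),\qquad
 \delta_s\Delta g\to\langle\nabla\Delta g,z\rangle .
\]
Over $\supp\phi$, the function $\tilde f$ is bounded in every $L^p(\mu_s)$ with $p<\infty$. The other two functions are bounded in $L^2(\mu_s)$, by \eqref{eq:weighted} and the spectral bound $\iint(\delta_s\Delta g)^2p_s\le\|\nabla\Delta g\|_2^2$. So the products are uniformly integrable. Put
\[
 a:=e^{|V|^2/2},\qquad b:=\en+\pi(V,V).
\]
Then $\int e^{\langle V,z\rangle}\pi(z,z)\,\dd\gamma=ab$ and $\int z\,e^{\langle V,z\rangle}\pi(z,z)\,\dd\gamma=a(bV+2\pi V)$. These moments determine the limit of the first integral in \eqref{eq:expanded}.

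For the second integral, let $\theta\in\Lip_c(X\times(0,\infty))$. By \eqref{eq:f-bounds} and \eqref{eq:gauss},
\[
 \iint\theta f^\flat=\int\theta(x,t)f\,\dd\mu_s+O(r)\longrightarrow\iint\theta\,ab\phi .
\]
With Step 1, this shows that $f^\flat\rightharpoonup ab\phi$ weakly in $L^2((0,\infty);W^{1,2})$. Since $\Gamma_2(g)$ is continuous on $W^{1,2}$, estimate \eqref{eq:second} gives
\[
 \limsup_{s\to0}\int f\,\Gamma(\delta_sg)\,\dd\mu_s\le\int\Gamma_2(g)[ab\phi]\,\dd t+C_g\iint\phi|H|^2 .
\]

These limits do not change when $g$ is replaced by $-g$. Average the inequalities \eqref{eq:two} for $g$ and $-g$. The weight on the right becomes $(\phi(x)\chi(y)+\phi(y)\chi(x))\cosh(\delta_sg)$. Proposition~\ref{prop:blowup} and Fatou's lemma now yield
\begin{equation}\label{eq:limit}
\begin{split}
 &\iint a\Bigl(b(\Delta+\partial_t)\phi+\langle2H\nabla\phi+\phi\nabla\Delta g,\,bV+2\pi V\rangle\Bigr)
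 +\int\Gamma_2(g)[ab\phi]\,\dd t\\
 &\qquad+C_g\iint\phi|H|^2\ \ge\ 2\iint a\phi\,\bigl(\tr\cQ+\cQ(V,V)+K\en\bigr).
\end{split}
\end{equation}
Since $\cQ\ge0$, the choice $g=0$ shows that $\cQ\in L^1_\loc$.

\emph{Step 3: removing the factor $a$.} By Proposition~\ref{prop:approx}, we may replace $ab\Delta\phi$ in \eqref{eq:limit} by $-\langle\nabla(ab),\nabla\phi\rangle$. The inequality then extends to $\phi=\varphi/a$. To see this, approximate $\varphi/a$ by $\Ph_\varepsilon(\varphi/a)$ times a good cut-off. These functions lie in $\cD$ and converge in $L^2((0,\infty);W^{1,2})$. They and their time derivatives also converge boundedly in measure.

Using $\nabla a=aHV$ and \eqref{eq:gamma2}, the integrand of the first line of \eqref{eq:limit} becomes
\begin{align*}
 &b\,\partial_t\varphi-\langle\nabla b+bHV,\nabla\varphi-\varphi HV\rangle+2\langle\nabla\varphi-\varphi HV,\,bHV+2H\pi V\rangle\\
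 &\qquad+\varphi\langle\nabla\Delta g,bV+2\pi V\rangle-\langle\nabla(b\varphi),HV\rangle-b\varphi\langle V,\nabla\Delta g\rangle\\
 &=b\,\partial_t\varphi-\langle\nabla b,\nabla\varphi\rangle+4H(\nabla\varphi,\pi V)+2\varphi\langle\pi V,\nabla\Delta g\rangle
 -\varphi\bigl(b|HV|^2+4\langle HV,H\pi V\rangle\bigr).
\end{align*}
On the other hand, the Leibniz rule and the definition of $\Ric$ give
\begin{align*}
 &-\int\nabla\pi:\nabla(\varphi\,V\otimes V)\,\dd\m-2\Ric(\varphi\pi V,g)\\
 &\qquad=\int\Bigl(-\langle\nabla[\pi(V,V)],\nabla\varphi\rangle+4H(\nabla\varphi,\pi V)+2\varphi\langle\pi V,\nabla\Delta g\rangle+2\varphi\tr(H\pi H)\Bigr)\dd\m .
\end{align*}
The terms quadratic in $H$ are bounded by $C_g\varphi|H|^2$. Comparing the two expressions proves \eqref{eq:tilt}.
\end{proof}

\begin{theorem}[Matrix Bochner inequality]\label{thm:matrix}
Inequality \eqref{eq:matrix-weak} holds.
\end{theorem}

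\begin{proof}
A positive functional on $\Lip_c$ is a Radon measure. By \eqref{eq:tilt} with $g=0$, the functional $\mathbf b$ is a nonnegative Radon measure. By \eqref{eq:tilt} again, every $\mathbf B_g$ is a signed Radon measure. It is quadratic in $g$, and we write $\mathbf B_{g,g'}$ for its polarization. We decompose these measures with respect to $\m\otimes\mathcal L^1$ and show that $\mathbf B_g\ge0$.

The right side of \eqref{eq:tilt} is absolutely continuous. Applying \eqref{eq:tilt} to $\lambda g$ therefore gives $\lambda^2\mathbf B_g^{\rm sing}+\mathbf b^{\rm sing}\ge0$ for every $\lambda$. Hence $\mathbf B_g^{\rm sing}\ge0$.

For the densities, take finitely many of the functions $g_a$ fixed before Lemma~\ref{lem:normal}. Given a symmetric matrix $(c_{ab})$ and numbers $\lambda$ and $y_a$, put
\[
 g':=\lambda g+\sum_{a,b}c_{ab}\bigl((g_a-y_a)(g_b-y_b)-y_ay_b\bigr)\in\Test .
\]
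Then $\nabla g'=\lambda\nabla g+\sum_af_a\nabla g_a$, where $f_a:=2\sum_bc_{ab}(g_b-y_b)$. By \eqref{eq:ric-leibniz},
\[
 \mathbf B_{g'}=\lambda^2\mathbf B_g+2\lambda\sum_af_a\mathbf B_{g,g_a}+\sum_{a,b}f_af_b\mathbf B_{g_a,g_b}.
\]
So \eqref{eq:tilt} gives, almost everywhere on a given compact set,
\[
 \lambda^2\mathbf B^{\rm ac}_g+2\lambda\sum_af_a\mathbf B^{\rm ac}_{g,g_a}+\sum_{a,b}f_af_b\mathbf B^{\rm ac}_{g_a,g_b}
 +\mathbf b^{\rm ac}\ge-C|\Hess g'|^2 .
\]
The constant is uniform on bounded sets of parameters. Outside one null set, the inequality holds for all rational parameters, and hence by continuity for all real ones. At a point $(x,t)$ outside this set, choose $y_a=g_a(x)$, so that $f_a(x)=0$. Then choose $(c_{ab})$ so that $\Hess g'(x)=0$. We get $\lambda^2\mathbf B_g^{\rm ac}+\mathbf b^{\rm ac}\ge0$ at $(x,t)$ for every $\lambda$. Hence $\mathbf B_g^{\rm ac}\ge0$.

Thus $\mathbf B_g\ge0$ for all $g\in\Test$. For any finite family of test functions, the matrix-valued measure $(\mathbf B_{g_a,g_b})$ is therefore nonnegative definite. Integrating $(f_{ab})\ge0$ against it gives \eqref{eq:matrix-weak}.
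\end{proof}

\section{Functions of the singular values}\label{s:spectral}

It remains to pass from the tensor $\pi$ to its invariants. The Ricci term has a sign when the test tensor is nonnegative and commutes with $\pi$. The gradient of a monotone invariant function has both properties.

\begin{theorem}[Chain rule]\label{thm:chain}
Let $\Psi$ be a smooth $O(n)$-invariant function on the symmetric matrices, with $D\Psi(T)\ge0$ whenever $T\ge0$. Then $\nabla[\Psi(\pi)]\in L^2_\loc$ and
\begin{equation}\label{eq:chain}
 \heat\Psi(\pi)\ge\sum_iD^2\Psi(\pi)(\nabla_i\pi,\nabla_i\pi)+2D\Psi(\pi):(K\pi+\cQ).
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:approx} and Lemma~\ref{lem:A}(c).

\emph{Step 1.} Assume that $D\Psi(T)=T\Theta(T)T$, where $\Theta$ is smooth, equivariant, and nonnegative on nonnegative matrices. Let $0\le\phi\in\Lip_c(\Omega\times(0,\infty))$. Choose $\chi$ as in Proposition~\ref{prop:approx}, equal to $1$ on an open set $\Omega'$ containing the spatial projection of $\supp\phi$. A superscript $h$ denotes convolution in time with $\varrho_h$. Fix $t$ and put $T:=\chi\pi^h(\cdot,t)$. By Jensen's inequality $\mathcal E_L(T)<\infty$, so $T\in\cA$.

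Let $S=\sum f_{ab}\nabla g_a\otimes\nabla g_b$ be independent of time, where $(f_{ab})\ge0$ has entries in $\Lip_c(\Omega')$. Testing \eqref{eq:matrix-weak} with $\varrho_h(t-\cdot)S$ gives, at time $t$,
\begin{equation}\label{eq:slice}
 -\int\bigl(\partial_t\pi^h:S+\nabla\pi^h:\nabla S\bigr)\dd\m\ge2\cR(T,S)+2\int(K\pi^h+\cQ^h):S\,\dd\m .
\end{equation}
By heat regularization and a cut-off, this extends to entries in $W^{1,2}\cap L^\infty$ with compact support in $\Omega'$.

Let $T_j=\sum_aU_a\otimes\nabla g_a$ be an approximating sequence for $T$, and put $B:=\phi(\cdot,t)\Theta(T)\ge0$. The tensors
\[
 S_j:=T_j^\top BT_j=\sum_{a,b}\langle U_a,BU_b\rangle\,\nabla g_a\otimes\nabla g_b
\]
are admissible in \eqref{eq:slice}. By \eqref{eq:R-bounds}, they form an approximating sequence for $S:=TBT=\phi\,D\Psi(\pi^h)$. By Lemma~\ref{lem:A}, \eqref{eq:slice} holds for this $S$. Equivariance implies that $T$ and $B$ commute, so $TB$ is symmetric and nonnegative. Hence $\cR(T,S)=\cR(T,(TB)T)\ge0$. The chain rule now gives
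\begin{align*}
 &-\int\bigl(\phi\,\partial_t[\Psi(\pi^h)]+\langle\nabla[\Psi(\pi^h)],\nabla\phi\rangle\bigr)\dd\m\\
 &\qquad\ge\int\phi\Bigl(\sum_iD^2\Psi(\pi^h)(\nabla_i\pi^h,\nabla_i\pi^h)+2D\Psi(\pi^h):(K\pi^h+\cQ^h)\Bigr)\dd\m .
\end{align*}
Integrate in $t$, move the time derivative onto $\phi$, and let $h\to0$. We have $\pi^h\to\pi$ boundedly in measure, $\nabla\pi^h\to\nabla\pi$ in $L^2_\loc$, and $\cQ^h\to\cQ$ in $L^1_\loc$. This proves \eqref{eq:chain} in the present case.

\emph{Step 2.} For general $\Psi$, let $\beta_\varepsilon:\R\to\R$ be smooth and convex, with $\beta_\varepsilon=0$ on $(-\infty,\varepsilon]$ and $\beta_\varepsilon'=1$ on $[2\varepsilon,\infty)$. The function $\Psi_\varepsilon(T):=\Psi(\beta_\varepsilon(T))$ satisfies $D\Psi_\varepsilon(T)=\beta_\varepsilon'(T)D\Psi(\beta_\varepsilon(T))$. Since $\beta'_\varepsilon(\lambda)/\lambda^2$ is smooth, Step 1 applies to $\Psi_\varepsilon$. As $\varepsilon\to0$, we have $\Psi_\varepsilon(\pi)\to\Psi(\pi)$ locally uniformly, with gradients bounded in $L^2_\loc$. So the left sides of \eqref{eq:chain} converge weakly.

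For the right sides, work at a point in an eigenbasis of $\pi$, with eigenvalues $\lambda_a=\sigma_a^2$. In this basis $D\Psi(\beta_\varepsilon(\pi))$ is diagonal. Its entries $d_a^\varepsilon\ge0$ converge to the entries $d_a$ of $D\Psi(\pi)$. Let square brackets denote divided differences. The Daleckii--Krein formula \cite[Chapter~V]{Bh} gives, for $Z=\nabla_i\pi$,
\[
 D^2\Psi_\varepsilon(\pi)(Z,Z)=D^2\Psi(\beta_\varepsilon(\pi))(Z^\varepsilon,Z^\varepsilon)
 +2\sum_{a,b}d_a^\varepsilon\,\beta_\varepsilon[\lambda_a,\lambda_a,\lambda_b]\,Z_{ab}^2,
\]
where $Z^\varepsilon_{ab}=\beta_\varepsilon[\lambda_a,\lambda_b]Z_{ab}$. The entry $Z_{ab}=\sigma_a(A_i)_{ab}+\sigma_b(A_i)_{ba}$ vanishes if $\lambda_a=\lambda_b=0$. Hence $|Z^\varepsilon|\le|Z|$ and $Z^\varepsilon\to Z$, and the first term converges to $D^2\Psi(\pi)(Z,Z)$ in $L^1_\loc$.

All terms in the last sum are nonnegative, because $\beta_\varepsilon$ is convex. If $\lambda_a=0<\lambda_b$, then $\beta_\varepsilon[0,0,\lambda_b]\to1/\lambda_b$ and $Z_{ab}^2=\lambda_b(A_i)_{ba}^2$. Recall that $A$ takes values in the range of $M$. After summation over $i$, the lower limit of the last term is therefore at least
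\[
 2\sum_{a:\lambda_a=0}d_a\sum_i(A_i^\top A_i)_{aa}=2\sum_{a:\lambda_a=0}d_a(K\pi+\cQ)_{aa}.
\]
Finally, $2D\Psi_\varepsilon(\pi):(K\pi+\cQ)$ converges in $L^1_\loc$ to the complementary sum, over $\lambda_a>0$. Fatou's lemma gives \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i) Lipschitz regularity.} This is Theorem~\ref{thm:lip}.

\emph{(ii) The matrix inequality.} Combine Propositions~\ref{prop:approx} and~\ref{prop:blowup} with Theorem~\ref{thm:matrix}. The field $A$ is locally square integrable because $|A|^2\le\tr\cQ\in L^1_\loc$.

\emph{(iii) Functions of the singular values.} Let $\Phi$ be smooth and symmetric. By Schwarz's theorem \cite{Sc}, it is a smooth function of the power sums $\sum_i\sigma_i^{2j}$, $1\le j\le n$. Thus $\widehat\Phi(B)=\Psi(B^\top B)$ for a smooth invariant function $\Psi$. In an eigenbasis of $\pi$, the entries $d_i$ of $D\Psi(\pi)$ satisfy $2\sigma_id_i=\partial_i\Phi(\sigma)$. By continuity, the first condition in \eqref{eq:condition} gives $D\Psi\ge0$ on all nonnegative matrices. So Theorem~\ref{thm:chain} applies. Since
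\[
 (M+\tau A_i)^\top(M+\tau A_i)=\pi+\tau\nabla_i\pi+\tau^2A_i^\top A_i,
\]
we have $\nabla_i[\Phi(\sigma)]=D\widehat\Phi(M):A_i$, and \eqref{eq:chain} becomes
\[
 \heat\Phi(\sigma)\ge\sum_iD^2\widehat\Phi(M)(A_i,A_i)+\sum_i\sigma_i\,\partial_i\Phi(\sigma)\bigl(K+k(\en-\sigma_i^2)\bigr).
\]
The second condition in \eqref{eq:condition} now gives \eqref{eq:spectral}.

Next let $\Phi$ be convex and symmetric, and let $\Phi_\varepsilon$ be its convolution with a radial mollifier. Then $\Phi_\varepsilon$ is convex and even in each variable, and $\widehat\Phi_\varepsilon$ is convex by \cite{Le}. So $\Phi_\varepsilon$ satisfies \eqref{eq:condition}. Locally, $\Phi_\varepsilon(\sigma)\to\Phi(\sigma)$ uniformly and $|\nabla[\Phi_\varepsilon(\sigma)]|\le C|A|$. The vectors $D\Phi_\varepsilon(\sigma)$ are locally bounded. Any weak-$*$ limit of them is a subgradient of $\Phi$ at $\sigma$ almost everywhere, because the subgradient inequality passes to the limit. Letting $\varepsilon\to0$ along a subsequence proves \eqref{eq:spectral} for $\Phi$.

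For the converse, let $X$ be the closed unit ball of $\R^n$ with the measure $e^{-\lambda x_i^2/2}\dd x$, where $\lambda\in\{0,1\}$ and $i$ is fixed. Its Bakry--\'Emery tensor of dimension $n+1$ is $\lambda(1-x_i^2)\,\dd x_i^2\ge0$, and the ball is convex. So $X$ is an $\RCD(0,n+1)$ space. Take $\Omega=B_{1/2}$, $Y=\R^n$ and
\[
 u_0(x)=\psi(x)=Bx+\tfrac12A'(x,x).
\]
The flow solves the linear equation $\partial_tu=\sum_j\partial_j^2u-\lambda x_i\partial_iu$ and is smooth on $\Omega\times[0,\infty)$. Differentiating this equation shows that, at $(x,t)=(0,0)$,
\[
 \heat\widehat\Phi(\dd u)=\sum_jD^2\widehat\Phi(B)(A_j',A_j')+\lambda\,D\widehat\Phi(B):(B\epsilon_i\otimes\epsilon_i).
\]
By the hypothesis and continuity, this number is nonnegative. The choice $\lambda=0$ gives the second condition in \eqref{eq:condition}. The choice $\lambda=1$, $A'=0$, $B=\operatorname{diag}(z)$ gives the first.
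\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
A subgradient $(a_i)$ of a symmetric norm at $\sigma$ satisfies $a_i\sigma_i\ge0$ and $\sum_ia_i\sigma_i=\Phi(\sigma)$. So \eqref{eq:spectral} gives $\heat f\ge Kf$ for $f=\|\dd u\|$. Mollify this inequality in time and test it with $2\phi f^h$, which is admissible by approximation. Since $f\in L^\infty_\loc$ and $\nabla f\in L^2_\loc$, we may let $h\to0$. This gives the inequality for $f^2$.
\end{proof}

\end{document}
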